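# Convex bodies with degree-preserving Markov operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Markov operators on convex bodies that fix affine functions and do not raise the degree of polynomials. Altomare, Cappelletti Montano, Leonessa and Raşa showed that the only strictly convex bodies with a non-trivial such operator are ellipsoids. We solve the existence problem for all convex bodies, with no assumption on the boundary. We also show that a nondegenerate operator exists precisely on products of simplices and ellipsoids. Both results follow from a normal form, which also classifies the driftless polynomial diffusions on convex bodies.

## 1. Introduction

Let $K\subset\mathbb R^d$ be a convex body, that is, a compact convex set with non-empty interior. Unless $x\in K$ is an extreme point, it is the barycenter of many probability measures on $K$. Choosing one such measure $\mu_x$, continuously in $x$, amounts to choosing a linear operator $Tf(x)=\int f\,d\mu_x$ on $C(K)$ with the following properties:

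$$
\begin{aligned}
&(\textit{positivity}) && Tf\ge 0\ \text{ whenever } f\ge0,\\
&(\textit{normalization}) && T1=1,\\
&(\textit{precision}) && Th=h\ \text{ for every affine function } h.
\end{aligned}
$$

We call such a Markov operator *barycentric*, and *non-trivial* if it is not the identity.

Barycentric operators are the input for the Bernstein–Schnabl operators, which extend Bernstein polynomials to convex sets [1]. Iterates of these operators approximate diffusion semigroups on $K$. The general theory in [2] requires $T$ to be *degree-preserving*:

$$T(\mathcal P_m)\subseteq\mathcal P_m\quad\text{for all } m,$$

where $\mathcal P_m$ is the space of polynomials of degree at most $m$. We determine the bodies on which this requirement can be met.

### 1.1. Degree-preserving operators

The standard examples are linear interpolation at the vertices of a simplex, the Poisson operator of a ball, and tensor products of these. The question of which bodies carry a non-trivial example was taken up by Altomare, Cappelletti Montano, Leonessa and Raşa, who answered it under strict convexity.

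**Theorem 1.1** ([3]). *A strictly convex body carries a non-trivial degree-preserving barycentric operator if and only if it is an ellipsoid.*

On a strictly convex body, $T(h^2)-h^2$ vanishes on the whole boundary for every affine $h$, and this provides a quadratic equation for the boundary. The argument is not available once the boundary contains segments, and we know of no earlier classification in that case. The general answer is as follows.

**Theorem 1.2.** *For a convex body $K\subset\mathbb R^d$ the following are equivalent:*

1. *$K$ carries a non-trivial barycentric operator with $T(\mathcal P_2)\subseteq\mathcal P_2$.*
2. *$K$ carries a non-trivial degree-preserving barycentric operator.*
3. *In suitable affine coordinates,*
$$K=\{(b,t)\in B\times\mathbb R\mid t^2\le r(b)\},$$
*where $B\subset\mathbb R^{d-1}$ is a convex body and $r$ is a polynomial of degree at most two.*

*In (2) the operator can be chosen to be a projection.*

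This resolves the existence problem of [3] for arbitrary convex bodies.

### 1.2. Nondegenerate operators

The base $B$ in Theorem 1.2 can be arbitrary, because the operator need not move it. Call $T$ *nondegenerate* if $T(h^2)\ne h^2$ for every non-constant affine function $h$. Under this condition the standard examples account for all bodies.

**Theorem 1.3.** *A convex body carries a nondegenerate barycentric operator with $T(\mathcal P_2)\subseteq\mathcal P_2$ if and only if it is affinely equivalent to a product of simplices and Euclidean balls. The operator can then be chosen degree-preserving.*

Two other lines of work are close to ours. Baumbach and Winter [5] proved that polynomial barycentric coordinates, of any degree, exist only on products of simplices. Our treatment of facets uses a device found there and in Warren's work [8]: positivity forces divisibility by facet forms, after which one compares degrees.

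Bakry, Orevkov and Zani [4] and Filipović and Larsson [7] study diffusions with quadratic coefficients. The observation that the boundary lies in the zero set of a determinant is taken from [4]. The diffusion matrices that we find on a single simplex or ball are among those described in [7].

In Section 2 we pass from an operator to its covariance. In Section 3 we show that the part of the boundary seen by the covariance consists of hyperplanes and quadrics. This is the main step. Section 4 assembles these pieces into a normal form, and Section 5 derives the classifications.

## 2. Covariances

The *covariance* of a barycentric operator is the symmetric bilinear map

$$\Gamma(g,h):=T(gh)-gh,\qquad g,h\in\mathcal P_1.$$

It vanishes if one argument is constant. We can therefore write $\Gamma(g,h)(x)=\nabla g^{\top}G(x)\nabla h$, where $G(x)$ is the covariance matrix of $\mu_x$. We use $\Gamma$ and $G$ interchangeably. Note that $T$ is trivial exactly if $G=0$.

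### 2.1. Precision and faces

Let $F(x)$ be the smallest face of $K$ that contains $x$. It has $x$ in its relative interior.

**Lemma 2.1.** *A probability measure $\mu$ on $K$ with barycenter $x$ is supported on $F(x)$.*

*Proof.* Let $C$ be the convex hull of the support. An affine function that is non-negative on $C$ and zero at $x$ has integral zero, so it vanishes on $C$. Hence $x$ is in the relative interior of $C$, and every face containing $x$ contains $C$. ∎

We call a symmetric matrix $G$ with entries in $\mathcal P_2$ *admissible* if, for all $x\in K$,

- $G(x)$ is positive semidefinite, and
- $G(x)\nabla h=0$ whenever $h\in\mathcal P_1$ is constant on $F(x)$.

By Lemma 2.1, the covariance of a barycentric operator with $T(\mathcal P_2)\subseteq\mathcal P_2$ is admissible. We will use nothing else about $T$. Observe that an admissible matrix vanishes at all extreme points.

### 2.2. Positivity

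**Lemma 2.2.** *Let $G$ be admissible. If a polynomial $f$ attains its maximum over $K$ at $x$, then $\operatorname{tr}\big(G(x)\nabla^2f(x)\big)\le0$.*

*Proof.* The matrix $G(x)$ is positive semidefinite, and its range lies in the direction space of $F(x)$. On this space $\nabla^2f(x)$ is negative semidefinite. ∎

### 2.3. Degrees

Call $h\in\mathcal P_1$ *frozen* if $\Gamma(h,\cdot)=0$. The degree bound implies that the kernel of $G$ is constant on the interior of $K$.

**Lemma 2.3.** *Let $G$ be admissible and $h\in\mathcal P_1$. Either $h$ is frozen, or $\Gamma(h,h)>0$ on $\operatorname{int}K$.*

*Proof.* Suppose that $\Gamma(h,h)$ vanishes at an interior point. It is then a polynomial of degree at most two with a local minimum, so it is convex. It vanishes at all extreme points, and is therefore non-positive on $K$. Thus $\Gamma(h,h)=0$, and $h$ is frozen by the Cauchy–Schwarz inequality. ∎

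### 2.4. Basic examples

**Example 2.4** (chord operators). Let $v\in\mathbb R^d$ and $q\in\mathcal P_2$ satisfy

$$q(x+sv)=q(x)+\ell(x)s-s^2,\qquad \ell:=\partial_vq.$$

Suppose that, for every $x\in K$, the chord $K\cap(x+\mathbb Rv)$ is the part of this line on which $q\ge0$. Let $T_vf$ be the function that interpolates $f$ linearly between the endpoints of each chord. On chords of length zero we set $T_vf=f$. The endpoints depend continuously on $x$, so $T_v$ is a barycentric projection.

For a polynomial $f$, we obtain $T_vf(x)$ by reducing $f(x+sv)$ modulo $s^2-\ell(x)s-q(x)$ and then setting $s=0$. The reduction does not raise the total degree in $(x,s)$. Hence $T_v$ is degree-preserving. Its covariance is

$$G=q\,vv^\top .$$

**Example 2.5** (fibers that are simplices and balls). Let $B\subset\mathbb R^k$ be a convex body. We allow $k=0$, in which case $B=\operatorname{int}B$ is a point. Let $a_i$ be affine functions and $r_j$ polynomials of degree at most two on $\mathbb R^k$, all positive on $\operatorname{int}B$. Take further variables $y_i\in\mathbb R^{m_i}$ and $z_j\in\mathbb R^{n_j}$, and put

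$$y_{i0}:=a_i(b)-y_{i1}-\dots-y_{im_i}.$$

Suppose that the set

$$K=\big\{(b,y,z)\ \big|\ b\in B,\ \ y_{il}\ge0\ \ (0\le l\le m_i),\ \ |z_j|^2\le r_j(b)\ \text{ for all } i,j\big\}\tag{2.1}$$

is convex. Write $e_{il}$ for the coordinate vector of $y_{il}$ if $l\ge1$, and set $e_{i0}:=0$. Consider

$$G=\sum_i\sum_{0\le l<l'\le m_i}c^i_{ll'}\,y_{il}\,y_{il'}\,(e_{il}-e_{il'})(e_{il}-e_{il'})^\top+\sum_j\big(r_j(b)-|z_j|^2\big)M_j,\tag{2.2}$$

where $c^i_{ll'}\ge0$ and $M_j$ is a constant positive semidefinite matrix on the $z_j$-space.

Example 2.4 applies to $v=e_{il}-e_{il'}$ with $q=y_{il}y_{il'}$. It also applies to each unit vector $v$ of the $z_j$-space with $q=r_j-|z_j|^2$. So $G$ is a non-negative combination of covariances of chord operators. Take a convex combination of these operators and the identity. We find that, for small $\varepsilon>0$, the matrix $\varepsilon G$ is the covariance of a degree-preserving barycentric operator. In particular, $G$ is admissible.

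We will show that there are no other admissible matrices.

## 3. The active boundary

Throughout this section, $G\ne0$ is admissible. Let $\mathcal Z\subset\mathcal P_1$ be the space of frozen functions. Choose affine coordinates $(b,w)\in\mathbb R^k\times\mathbb R^{d-k}$ in which $\mathcal Z$ consists of the affine functions of $b$.

Let $B$ be the projection of $K$ to $\mathbb R^k$, and $K_b$ the fiber over $b$. For $b\in\operatorname{int}B$, the fiber is a convex body in $\mathbb R^{d-k}$, and its interior points are exactly the interior points of $K$ over $b$.

Only the $w$-block of $G$ is non-zero. Let $D$ be the determinant of this block. By Lemma 2.3, $D>0$ on $\operatorname{int}K$.

### 3.1. Patches

The *active boundary* is the part of $\partial K$ that lies over $\operatorname{int}B$. Where it is smooth, we write $\nu(x)$ for the inner unit normal and

$$u_x(y):=\langle\nu(x),y-x\rangle$$

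for the supporting form. The shape operator $A_x:=d\nu_x$ is a symmetric endomorphism of the tangent space $\nu(x)^\perp$.

A *patch* is a non-empty connected open subset of the active boundary that is a smooth hypersurface on which $A_x$ has constant rank. It is *flat* if this rank is zero, and *curved* otherwise.

**Lemma 3.1.**

1. *No supporting form at a point of the active boundary is frozen, and $D$ vanishes on the active boundary.*
2. *The union of the patches is dense in the active boundary.*
3. *$K$ is the set of points over $B$ at which $u_x\ge0$ for all points $x$ of all patches.*

*Proof.* Part (1): let $u\ne0$ be affine, non-negative on $K$, and zero at an active boundary point $x$. If $u$ were frozen, it would be a non-negative affine function on $B$ with an interior zero, and so $u=0$. Thus $u$ is not frozen. Since $u$ vanishes on $F(x)$, we have $G(x)\nabla u=0$, and hence $D(x)=0$.

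Part (2): let $\Sigma$ be the common zero set of the squarefree part of $D$ and its gradient. It has dimension at most $d-2$, so it is nowhere dense in the topological $(d-1)$-manifold $\partial K$. Near an active boundary point outside $\Sigma$, the set $\{D=0\}$ is a smooth hypersurface that contains $\partial K$. By invariance of domain, the two coincide locally. Finally, the rank of $A_x$ is locally constant on a dense open set.

Part (3): let $K'\supseteq K$ be the closed convex set in question. If $K'\ne K$, then $\operatorname{int}K'$ meets $\partial K$. Since $\operatorname{int}K'$ lies over $\operatorname{int}B$, part (2) provides a point $x\in\operatorname{int}K'$ on a patch. But $u_x$ is non-negative on $K'$ and vanishes at $x$, a contradiction. ∎

We will repeatedly use that coprime polynomials have a common zero set of dimension at most $d-2$. Consequently, an irreducible polynomial that vanishes on a patch divides every other polynomial that does so.

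### 3.2. Flat patches

On a flat patch the form $u_x$ does not depend on $x$, and it divides $D$. Up to positive factors there are thus only finitely many such forms. We call them the *active facet forms* and denote them by $u_i$.

**Lemma 3.2.** *The form $u_i$ divides $\Gamma(u_i,h)$ for all $h\in\mathcal P_1$. For $i\ne j$ we have*

$$\Gamma(u_i,u_j)=-c_{ij}\,u_iu_j\quad\text{with constants } c_{ij}=c_{ji}\ge0.$$

*Proof.* By admissibility, $\Gamma(u_i,h)$ vanishes on a patch in $\{u_i=0\}$, which gives the first claim. Hence $\Gamma(u_i,u_j)$ is divisible by $u_iu_j$. It has degree at most two, so the quotient is constant. For the sign, apply Lemma 2.2 to $f=u_iu_j$. The maximum of $f$ is positive, and $\operatorname{tr}(G\nabla^2f)=2\Gamma(u_i,u_j)$. ∎

### 3.3. Curved patches

Fix a curved patch $S$. It may be ruled by faces of positive dimension, and it need not contain any extreme point. We will show that it nevertheless lies on a quadric.

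Set $F_x:=K\cap\{u_x=0\}$ and

$$N_x:=\mathbb R\nu(x)\oplus\operatorname{im}A_x=(\ker A_x)^\perp\subseteq\mathbb R^d .$$

The spaces $N_x$ form a smooth vector bundle over $S$.

**Lemma 3.3.** *For $x\in S$, the set $S\cap F_x$ is open in $\operatorname{aff}F_x$, and the direction space of $F_x$ is $\ker A_x$. In particular, $G(x)\eta=0$ for all $\eta\in N_x$.*

*Proof.* By convexity, $S\cap F_x=\{x'\in S\mid\nu(x')=\nu(x)\}$. By the constant rank theorem, this is a submanifold of dimension $\dim\ker A_x$, with tangent space $\ker A_x$ at $x$. It is also relatively open in the convex set $F_x$, so its dimension is $\dim F_x$. It is therefore open in $\operatorname{aff}F_x$. It follows that $F(x)=F_x$, and admissibility gives the last claim. ∎

Since $G$ is quadratic, we can expand

$$G(x+v)=G(x)+G'_x(v)+G''(v,v),$$

where $G'_x$ is linear and $G''$ is symmetric bilinear and independent of $x$. For $x\in S$ and $\eta\in N_x$ define a vector and a polynomial by

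$$\xi(x):=G'_x(\nu(x))\,\nu(x),\qquad Q_{x,\eta}(y):=\eta^\top G(y)\,\nu(x).$$

**Lemma 3.4.** *For $x\in S$, $\eta\in N_x$ and $\tau\perp\nu(x)$ we have*

$$\nabla Q_{x,\eta}(x)=\langle\eta,\xi(x)\rangle\,\nu(x),\qquad Q_{x,\eta}(x+\tau)=\tfrac12\langle\eta,\xi(x)\rangle\,\langle A_x\tau,\tau\rangle .$$

*Proof.* Let $\zeta$ be a local section of $N$. Differentiating $G\zeta=0$ along $\tau$ gives

$$G'_x(\tau)\zeta+G(x)\,\partial_\tau\zeta=0.\tag{3.1}$$

Multiply by $\eta^\top$ and use $G(x)\eta=0$. This yields

$$\eta^\top G'_x(\tau)\,\zeta=0\quad\text{for all }\eta,\zeta\in N_x.\tag{3.2}$$

Next take $\zeta=\nu$ in (3.1). Since $\partial_\tau\nu=A_x\tau\in N_x$, we get $G'_x(\tau)\nu=0$ for all tangent vectors $\tau$. Equivalently,

$$G'_x(v)\,\nu(x)=\langle\nu(x),v\rangle\,\xi(x)\quad\text{for all } v\in\mathbb R^d.\tag{3.3}$$

This proves the first identity.

Now differentiate (3.3) with respect to $x$ along $\tau$, keeping $v$ fixed, and afterwards set $v=\tau$. We obtain

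$$2G''(\tau,\tau)\,\nu+G'_x(\tau)A_x\tau=\langle A_x\tau,\tau\rangle\,\xi .$$

After multiplication by $\eta^\top$ the second term vanishes by (3.2). Moreover, $G(x)\nu=0$ and $G'_x(\tau)\nu=0$ show that $Q_{x,\eta}(x+\tau)=\eta^\top G''(\tau,\tau)\nu$. The second identity follows. ∎

The next lemma combines these local identities with the vanishing of $G$ at the extreme points.

**Lemma 3.5.** *If $\eta\in N_x$ and $\langle\eta,\xi(x)\rangle=0$, then $Q_{x,\eta}$ is the zero polynomial.*

*Proof.* Put $Q:=Q_{x,\eta}$. By Lemma 3.4, $Q$ vanishes on the tangent hyperplane at $x$. Hence $Q=u_x\psi$ with $\psi\in\mathcal P_1$.

Let $x'\in S\cap F_x$. Then $u_{x'}=u_x$, and $N_{x'}=N_x$ by Lemma 3.3. Thus $Q=Q_{x',\eta}$. The symmetric map $A_{x'}$ is non-zero, while $Q$ vanishes on the tangent hyperplane. The second identity of Lemma 3.4, applied at $x'$, therefore forces $\langle\eta,\xi(x')\rangle=0$. The first identity then gives $\nabla Q(x')=0$, that is, $\psi(x')=0$. As $S\cap F_x$ is open in $\operatorname{aff}F_x$, we conclude that $\psi$ vanishes on $F_x$.

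At an extreme point outside $F_x$ we have $Q=0$ and $u_x>0$, so $\psi$ vanishes there too. Hence $\psi$ vanishes at all extreme points of $K$, and $\psi=0$. ∎

For a polynomial $q$, let

$$U_q:=\{h\in\mathcal P_1\mid \partial_vh=0\text{ for all } v\in\mathbb R^d\text{ with }\partial_vq=0\}.$$

Then $q$ is a polynomial in the elements of $U_q$. We can now prove the main result of this section.

**Proposition 3.6.** *For each curved patch $S$ there is an irreducible polynomial $q$ of degree two such that*

1. *$q=0$ on $S$ and $q>0$ on $\operatorname{int}K$;*
2. *$u_x\in U_q$ for all $x\in S$;*
3. *$q$ divides $\Gamma(g,h)$ for all $g\in U_q$ and $h\in\mathcal P_1$.*

*Proof.* For $x\in S$ put $q_x:=\Gamma(u_x,u_x)=Q_{x,\nu(x)}$. By Lemmas 2.3 and 3.1, this polynomial is positive on $\operatorname{int}K$. Lemma 3.5 then implies $\langle\nu(x),\xi(x)\rangle\ne0$. It also implies that the linear map $\eta\mapsto Q_{x,\eta}$ on $N_x$ has rank one. Its image is $\mathbb Rq_x$.

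The derivative of the map $x\mapsto q_x\in\mathcal P_2\setminus\{0\}$ along a tangent vector $\tau$ is

$$2\,Q_{x,A_x\tau}\in\mathbb Rq_x .$$

Since $S$ is connected, all $q_x$ are positive multiples of one polynomial $q$. From $q_x(x)=0$ we get (1). No open part of $S$ lies in a hyperplane, so $q$ is irreducible of degree two.

By Lemma 3.4, $\nabla q(x)$ is a non-zero multiple of $\nu(x)$. This gives (2).

For all $x,y\in S$ we have $\nu(x)^\top G(y)\nu(x)=q_x(y)=0$. By semidefiniteness,

$$G(y)\,\nu(x)=0\quad\text{for all } x,y\in S.$$

If $v$ is orthogonal to every $\nu(x)$, then the affine function $\partial_vq$ vanishes on $S$, and hence identically. It follows that the gradient of each $g\in U_q$ lies in the span of the vectors $\nu(x)$. So $\Gamma(g,h)$ vanishes on $S$, which proves (3). ∎

Each such $q$ divides $D$. Up to positive factors there are therefore only finitely many, and we call them the *active quadrics*.

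## 4. The normal form

**Theorem 4.1.** *A matrix $G$ is admissible on a convex body $K$ if and only if, in suitable affine coordinates, $K$ and $G$ are given by (2.1) and (2.2). The coordinates can be chosen so that the frozen functions are exactly the affine functions of $b$.*

The "if" part is Example 2.5. For $G=0$ we take $B=K$. In the rest of this section we prove the "only if" part for $G\ne0$, in the notation of Section 3.

### 4.1. Blocks

Form the graph on the active facet forms in which $i$ and $j$ are adjacent if $c_{ij}>0$. A *block* is either a connected component $I$ of this graph or an active quadric $q$. Each block $\alpha$ comes with a space $U_\alpha\subseteq\mathcal P_1$, namely $\operatorname{span}\{u_i\mid i\in I\}$ or $U_q$.

**Lemma 4.2.** *For distinct blocks we have $\Gamma(U_\alpha,U_\beta)=0$. Moreover, $\mathcal P_1/\mathcal Z$ is the direct sum of the images of the spaces $U_\alpha$.*

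*Proof.* For two components of the graph, the first claim holds by definition. Now let $g\in U_q$, and let $h$ be an active facet form or an element of $U_{q'}$ for another active quadric $q'$. By Lemma 3.2 and Proposition 3.6, the polynomial $\Gamma(g,h)$ is divisible by $qh$ or by $qq'$. Its degree is at most two, so it is zero.

At an interior point of $K$, the form $\Gamma$ induces an inner product on $\mathcal P_1/\mathcal Z$. The images of the $U_\alpha$ are orthogonal, and hence independent. If they did not span, there would be a direction $v\ne0$ along which $b$ and all the forms $u_x$ are constant. Lemma 3.1 (3) would give $K+\mathbb Rv=K$, which contradicts boundedness. ∎

For each block choose a tuple $w_\alpha$ of elements of $U_\alpha$ that is a basis modulo $\mathcal Z$. Together with $b$, these tuples are affine coordinates in which $G$ is block diagonal. The supporting forms that belong to $\alpha$ depend only on $(b,w_\alpha)$. By Lemma 3.1 (3), every fiber is therefore a product

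$$K_b=\prod_\alpha K_{\alpha,b}.$$

For $b\in\operatorname{int}B$ all factors are convex bodies.

### 4.2. Simplex blocks

**Lemma 4.3.** *Let $I$ be a component. After positive rescaling of its facet forms, $a:=\sum_{i\in I}u_i$ is frozen. Up to a scalar, this is the only linear relation among these forms modulo $\mathcal Z$.*

*Proof.* Since $K$ is bounded, there is no non-zero $v$ in the $w_I$-space with $\partial_vu_i\ge0$ for all $i\in I$. By linear programming duality, the $w_I$-gradients of the $u_i$ satisfy a linear relation with strictly positive coefficients. We rescale so that all coefficients are one. Then $a\in\mathcal Z$, and $\Gamma(u_j,a)=0$ reads

$$\Gamma(u_j,u_j)=u_j\sum_{i\in I\setminus\{j\}}c_{ij}u_i .\tag{4.1}$$

Suppose that $\sum_{i\in I}\lambda_iu_i\in\mathcal Z$. Pairing with $u_j$ and using (4.1), we find

$$\sum_{i\in I\setminus\{j\}}c_{ij}(\lambda_j-\lambda_i)\,u_i=0 .$$

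If $\lambda_j$ is maximal, every summand is non-negative at an interior point of $K$, where all $u_i$ are positive. So $\lambda_i=\lambda_j$ for all neighbors $i$ of $j$. Since $I$ is connected, $\lambda$ is constant. ∎

Label the forms of the component as $u_0,\dots,u_m$. None of them is frozen, so $m\ge1$. By Lemma 4.3, we can use $y_l:=u_l$ for $1\le l\le m$ as the coordinates of the block. Then

$$u_0=a(b)-y_1-\dots-y_m,$$

and $a>0$ on $\operatorname{int}B$. The factor $K_{I,b}$ is the simplex in (2.1). Lemma 3.2 and (4.1) say that this block of $G$ has the form in (2.2).

### 4.3. Ball blocks

Let $q$ be an active quadric. It is a polynomial in $(b,w_q)$. By Proposition 3.6, the corresponding block of $G$ is $qM$ for a constant matrix $M$. This matrix is positive definite by Lemma 2.3.

We have now seen that each block of $G$ depends only on $b$ and on its own coordinates.

**Lemma 4.4.** *There are coordinates $z$ for this block such that $q=r(b)-|z|^2$ with $\deg r\le2$, and $K_{q,b}=\{|z|^2\le r(b)\}$ for all $b\in\operatorname{int}B$.*

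*Proof.* Fix $b\in\operatorname{int}B$. We know that $q(b,\cdot)>0$ on the interior of $K_{q,b}$.

Take a boundary point of $K_{q,b}$ and complete it by interior points of the other factors. This gives an active boundary point $x$, so $D(x)=0$. All other blocks of $G(x)$ are positive definite, since they take the same values at an interior point of $K$. Hence $q(x)=0$.

Thus, on any line through an interior point of $K_{q,b}$, the polynomial $q(b,\cdot)$ has two zeros and is positive between them. So its quadratic part is negative definite, and $K_{q,b}=\{q(b,\cdot)\ge0\}$.

This quadratic part does not depend on $b$. Completing the square gives the claimed form, with $z$ equal to an invertible linear function of $w_q$ plus an affine function of $b$. ∎

Adding frozen functions to the coordinates does not affect the block structure of $G$. So $G$ is given by (2.2), and $K$ agrees with the set (2.1) over $\operatorname{int}B$. Both sets are the closures of their parts over $\operatorname{int}B$. For $K$ this follows from convexity, and for (2.1) from the continuity of $a_i$ and $\sqrt{r_j}$. This completes the proof of Theorem 4.1. ∎

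## 5. Classification results

### 5.1. Degree-preserving operators

*Proof of Theorem 1.2.* Clearly (2) implies (1). If (3) holds, then Example 2.4 with $q=r(b)-t^2$ gives a non-trivial degree-preserving projection.

Assume (1). The covariance is admissible and non-zero, so its normal form has at least one block. As in Example 2.5, this block provides a pair $(v,q)$ that satisfies the hypothesis of Example 2.4. Choose coordinates $(b,t)\in\mathbb R^{d-1}\times\mathbb R$ with $v$ as the last basis vector. After adding an affine function of $b$ to $t$, we have $q=r(b)-t^2$. Then (3) holds, with $B$ the projection of $K$ along $v$. ∎

*Proof of Theorem 1.3.* An operator is nondegenerate exactly if only the constants are frozen. In that case Theorem 4.1 holds with $k=0$, and (2.1) is a product of simplices and balls. Conversely, on such a product apply Example 2.5 with all $c^i_{ll'}=1$ and all $M_j$ equal to the identity. ∎

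**Corollary 5.1.** *A polytope carries a non-trivial degree-preserving barycentric operator if and only if some direction is parallel to all but two of its facets.*

*Proof.* A polytope has no curved patches, so a non-zero covariance has a simplex block. The direction $e_{i1}$ is then parallel to all facets except $\{y_{i0}=0\}$ and $\{y_{i1}=0\}$.

Conversely, let $u,u'$ be the forms of the two facets that are not parallel to $v$. By boundedness, we can label and scale them so that $\partial_vu=1$ and $\partial_vu'=-1$. Example 2.4 applies with $q=uu'$. ∎

### 5.2. Measures on the extreme points

Call $T$ *extremal* if every $\mu_x$ is concentrated on the extreme points of $K$. On a polytope, an extremal operator is the same as a continuous system of generalized barycentric coordinates.

**Corollary 5.2.** *A convex body carries a degree-preserving extremal barycentric operator if and only if it has a presentation (2.1) in which $B$ contains no segment of positive length on which all the functions $\sqrt{r_j}$ are affine.*

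*Proof.* We first show that the condition on $B$ holds exactly if every extreme point of every fiber is extreme in $K$.

Suppose that all $\sqrt{r_j}$ are affine on a segment in $B$. Lift it by $y=0$ and $z_j=\sqrt{r_j}\,\omega_j$, with fixed unit vectors $\omega_j$. This is a segment in $K$ whose midpoint is extreme in its fiber.

Conversely, suppose that an extreme point of a fiber is the midpoint of a segment $\sigma\subseteq K$ of positive length. Then $\sigma$ projects injectively to $B$. Since $K$ is convex, $\sqrt{r_j}$ is concave. So $\sqrt{r_j}-|z_j|$ is concave and non-negative on $\sigma$, and it vanishes at the midpoint. It therefore vanishes on $\sigma$. Thus $\sqrt{r_j}$ is both concave and convex there, and hence affine.

Now let $T$ be extremal and degree-preserving, and take the presentation from Theorem 4.1. Since $b$ is frozen, $\mu_x$ is supported on the fiber of $x$. If $x$ is extreme in its fiber, then $\mu_x=\delta_x$, so $x$ is extreme in $K$.

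For the other direction, consider the following operators on (2.1), each acting in the variables of one block. On a simplex block use interpolation at the vertices:

$$f\ \mapsto\ f|_{y=0}+\sum_{l=1}^m y_l\,\frac{f|_{y=ae_l}-f|_{y=0}}{a}.$$

On a ball block use the Poisson operator of the ball of radius $\sqrt r$. It sends $\sum_p|z|^{2p}f_p$, with $f_p$ harmonic in $z$, to $\sum_pr^pf_p$. Where the simplex or ball shrinks to a point, both operators extend continuously as the identity. They are barycentric, and the formulas show that they preserve degrees. Their composition over all blocks has its measures on the extreme points of the fibers. ∎

### 5.3. Driftless polynomial diffusions

Let $G$ be a symmetric matrix with entries in $\mathcal P_2$ that is positive semidefinite on $K$, and put $\mathcal L:=\frac12\operatorname{tr}(G\nabla^2)$. A *solution from $x$* is a càdlàg process $X$ in $K$ with $X_0=x$ such that $f(X_t)-\int_0^t\mathcal Lf(X_s)\,ds$ is a martingale for every polynomial $f$.

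**Corollary 5.3.** *There is a solution from every $x\in K$ if and only if $K$ and $G$ have the form (2.1) and (2.2) in suitable affine coordinates.*

*Proof.* Let $X$ be a solution from $x$. The law of $X_t$ has barycenter $x$, so it is supported on $F(x)$. If $h\in\mathcal P_1$ is constant on $F(x)$, then

$$\mathbb E\int_0^t\Gamma(h,h)(X_s)\,ds=\mathbb E\,h(X_t)^2-h(x)^2=0 .$$

Dividing by $t$ and letting $t\to0$ gives $\Gamma(h,h)(x)=0$. So $G$ is admissible, and Theorem 4.1 applies.

Conversely, the matrix (2.2) is admissible, so $\mathcal L$ satisfies the positive maximum principle by Lemma 2.2. A densely defined operator on $C(K)$ that satisfies this principle and annihilates the constants has a càdlàg solution of its martingale problem from every point [6, Chapter 4, Theorem 5.4]. ∎

## Appendix A. Examples

**Example A.1** (bodies with only the trivial operator). By Corollary 5.1, the identity is the only degree-preserving barycentric operator on a polygon with at least five sides, and on the regular octahedron.

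The same holds for the body of real positive semidefinite $n\times n$ matrices of trace one, for $n\ge3$. Its boundary lies on an irreducible hypersurface of degree $n$. So no open part of the boundary lies on a quadric, as Theorem 1.2 would require.

**Example A.2** (extremal but degenerate). The intersection of two cylinders

$$K=\{(b,z_1,z_2)\mid z_1^2\le1-b^2,\ z_2^2\le1-b^2\}$$

carries a degree-preserving extremal operator by Corollary 5.2. It is not a product of simplices and ellipsoids. By Theorem 1.3, every degree-preserving barycentric operator on it is degenerate.

**Example A.3** (the degree bound is needed). Let $p=1-x_1^4-x_2^4$ and $K=\{p\ge0\}$. Since $(1+p/4)^4(1-p)\le1$ on $K$, the point $(1+p/4)x$ lies in $K$ whenever $x$ does. Hence

$$Tf(x)=\Big(1-\frac p2-\frac{p^2}8\Big)f(x)+\frac p2\,f\Big(\big(1+\tfrac p4\big)x\Big)+\frac{p^2}8\,f(0)$$

is a non-trivial barycentric operator that maps polynomials to polynomials. Yet $K$ is strictly convex and not an ellipse.

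**Example A.4** (tangency is weaker than admissibility). The boundary condition in [4] asks only that $G$ annihilate the normal vectors. On the parabolic segment $\{(t,b)\mid t^2\le b\le1\}$ it is satisfied by

$$G=\begin{pmatrix}1-t^2&2t(1-b)\\ 2t(1-b)&4b(1-b)\end{pmatrix},\qquad\det G=4(1-b)(b-t^2).$$

This matrix is positive definite in the interior, but it is non-zero at the extreme points $(t,t^2)$ with $|t|<1$. So the face condition in Theorem 4.1 cannot be weakened to tangency.
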